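\documentclass[a4paper,twoside,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\BP}{\mathsf{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tr}{\mathrm{tr}}

\title{On the Memory Needed for Reconstruction on Trees with Five or More States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belief propagation attains the reconstruction threshold of a broadcast process on a tree, but its messages are real vectors. Evans, Kenyon, Peres and Schulman conjectured that messages from a fixed finite alphabet cannot attain the threshold of the binary model, and Jain, Koehler, Liu and Mossel proved this. We settle the question for the ferromagnetic Potts model with $q \geq 5$ states, whose threshold lies below the Kesten--Stigum bound and has no known formula. On every regular tree, the best algorithm with $L$-letter messages misses the threshold by $\Theta(L^{-2/(q-1)})$. The lower bound combines Tal's volume bound for channel degrading with a proof that the tree recursion itself produces a channel which is hard to degrade.
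\end{abstract}

\section{Introduction}
The reconstruction problem asks whether a symbol broadcast from the root of a tree, through independent noisy edges, can be guessed from the symbols at distant leaves. It arises in phylogeny, statistical physics and community detection; see \cite{Mossel:04,MezardMontanari:06,JKLM:19}. We consider the tree in which every vertex has $d$ children, and the $q$-state ferromagnetic Potts channel. This channel copies its input with probability $\theta$, and otherwise outputs a uniformly random symbol. Reconstruction is possible above a threshold $\theta_c$ and impossible below it.

The Kesten--Stigum bound \cite{KestenStigum:66} states that $d\theta_c^2 \leq 1$. Equality holds for $q=2$ \cite{BRZ:95,EKPS:00}, for $q=3$ at large degree \cite{Sly:11}, and, by a recent preprint, for $q=4$ \cite{OpenAI:26}. For $q \geq 5$ the inequality is strict at every degree \cite{Sly:11}.

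Suppose that each vertex may pass only one of $L$ letters to its parent. For $q=2$, Evans, Kenyon, Peres and Schulman \cite{EKPS:00} conjectured that no fixed $L$ suffices all the way to $\theta_c$. Mossel \cite{Mossel:98} verified this for symmetric one-bit rules. Jain, Koehler, Liu and Mossel \cite{JKLM:19} proved the conjecture on regular trees, and placed the gap between two powers of $1/L$. Their argument uses the fact that messages are weak near the Kesten--Stigum bound. Weak messages become nearly Gaussian, and a Gaussian does not have $L$ atoms. Below the Kesten--Stigum bound weak messages die out, so this route is closed. Recursive rules are known to beat that bound when $q$ is large \cite{Mossel:01}. To our knowledge, however, it was not known for any $q \geq 5$ whether they fall short of $\theta_c$.

In this paper, we show that they do, and we find the exact order of the gap. The key idea is taken from Tal's work on the construction of polar codes \cite{Tal:17}. Suppose that the posterior vector of a channel is spread over a $(q-1)$-dimensional region. Strong convexity turns the cost of merging outputs into a squared distance, and $L$ small balls cannot cover the region. Hence, any reduction to $L$ outputs costs at least a constant times $L^{-2/(q-1)}$.

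Two obstacles arise in our setting. First, Tal is free to choose a hard channel, while we must show that the tree recursion creates one, even for $d=2$. Second, an algorithm can tolerate a loss at any single level. The losses must therefore be accumulated over all levels, for all algorithms at once, and compared with a threshold whose value is unknown. We do this by building one sequence of hard channels which dominates every algorithm.

The rest of the paper has four parts. Section~\ref{sec:notation} sets up the problem and states the theorem, and Section~\ref{sec:implications} draws its consequences. Section~\ref{sec:preliminary} collects the volume bound and three other tools. Section~\ref{sec:bounding} constructs the hard channels and proves the theorem.

\section{Notation and problem statement}
\label{sec:notation}
Fix $q$ and $d \geq 2$, and write $m = q-1$. Let $\one \in \reals^q$ be the all-ones vector and $E = \one^{\perp}$. The Euclidean norm is $|\cdot|$, and the entrywise product is $\odot$. The Potts channel is the matrix
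\[
M = M_\theta = \theta I + \tfrac{1-\theta}{q} \one \one^T \; , \qquad 0 < \theta < 1 \; .
\]

All channels have input alphabet $\{1,\ldots,q\}$. Feed a channel $W$ with a uniform input, and let $\ell$ be $q$ times the posterior vector. Then $\ell$ has mean $\one$ and lies in the simplex
\[
\calS = \{ \ell \in [0,\infty)^q : \ell \cdot \one = q \} \; .
\]
We identify $W$ with the law of $\ell$. Conversely, every law $W$ on $\calS$ with mean $\one$ is a channel: on input $a$, its output has law $\ell_a W(d\ell)$. Balls, densities, the Hessian $\nabla^2$ and the Laplacian $\Delta$ on $\calS$ refer to the $m$-dimensional space $\one + E$.

A function $f$ on $\calS$ is always extended to $[0,\infty)^q$ so as to be homogeneous of degree one. This extension preserves convexity. We write $W[f] = \Exp f(\ell)$, and define the \emph{signal} of $W$ as
\[
x(W) = \Exp |\ell - \one|^2 \; .
\]
A channel is \emph{symmetric} if the law of $\ell$ is invariant under permutations of the coordinates. In that case, for $u \in \reals^q$ with projection $u_E$ on $E$,
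\begin{equation}
\label{eq:isotropy}
\Exp (u \cdot \ell)^2 = (u \cdot \one)^2 + \frac{x(W)}{m} |u_E|^2 \; .
\end{equation}

We write $Q \prec W$ if $Q$ is degraded with respect to $W$, that is, if $Q$ is obtained by passing the output of $W$ through another channel. The following is classical \cite{Blackwell:53,Strassen:65}.

\begin{claim}
\label{cl:blackwell}
The relation $Q \prec W$ holds if and only if $Q[f] \leq W[f]$ for every smooth convex $f$ on $\calS$. In that case, there is a coupling of $\ell \sim W$ and $\ell' \sim Q$ with $\Exp[\ell \mid \ell'] = \ell'$.
\end{claim}

Let $MW$ be the channel which applies $M$ and then $W$, so that $(MW)[f] = W[f \circ M]$. If the children of a vertex are observed through $W_1,\ldots,W_d$, then the vertex itself is observed through a channel $\BP(W_1,\ldots,W_d)$. By Bayes' rule,
\begin{equation}
\label{eq:BP}
\BP(W_1,\ldots,W_d)[f] = \Exp f\big( M\ell^{(1)} \odot \cdots \odot M\ell^{(d)} \big) \; ,
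\end{equation}
where the $\ell^{(i)} \sim W_i$ are independent. This operation is monotone for $\prec$ in each argument. We abbreviate $\BP W = \BP_\theta W = \BP(W,\ldots,W)$.

Let $\Id$ be the noiseless channel. Then $\BP^n \Id$ is the channel from the root to the leaves of a tree of height $n$. These channels decrease with respect to $\prec$, and so converge weakly to a symmetric channel $U = U_\theta$ with $\BP U = U$. The reconstruction threshold is
\[
\theta_c = \inf \{ \theta : x(U_\theta) > 0 \} \; .
\]
It satisfies $\theta_c \geq 1/d$, since for $\theta < 1/d$ the cluster of copying edges at the root is finite.

In an \emph{$L$-letter algorithm}, each leaf sends a letter of $\{1,\ldots,L\}$ that depends on its symbol. Each other vertex sends a letter that depends on the $d$ letters it has received. The rules may use independent randomness, and may depend on the vertex, on $\theta$ and on the height of the tree. Let $\calQ_n$ be the set of channels from the root symbol to the root letter that can be obtained on a tree of height $n$. Thus, $\calQ_0$ consists of all channels with $L$ outputs, and $\calQ_{n+1}$ consists of those which are degraded with respect to $\BP(Q_1,\ldots,Q_d)$ for some $Q_i \in \calQ_n$. We say that \emph{$L$ letters suffice at $\theta$} if
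\[
\inf_n \; \max_{Q \in \calQ_n} x(Q) > 0 \; .
\]
Let $\theta_L$ be the infimum of such $\theta$, with $\theta_L = 1$ if there is none.

For $q=2$, the result of \cite{JKLM:19} bounds $\theta_L - \theta_c$ from below and above by powers of $1/L$ with unspecified exponents. Our main result gives matching bounds for $q \geq 5$.

\begin{theo}
\label{theo:main}
Let $q \geq 5$ and $d \geq 2$. There are positive constants $c$ and $C$, depending only on $q$ and $d$, such that for all $L \geq 2$,
\begin{equation}
\label{eq:main}
c \cdot \left( \frac{1}{L} \right)^{\frac{2}{q-1}} \leq \theta_L - \theta_c \leq C \cdot \left( \frac{1}{L} \right)^{\frac{2}{q-1}} \; .
\end{equation}
For large $L$, the upper bound is attained by deterministic rules which depend only on the height of the vertex.
\end{theo}

The assumption $q \geq 5$ enters only through Sly's theorem \cite{Sly:11}: for every $q \geq 5$ and $d \geq 2$,
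\begin{equation}
\label{eq:sly}
d \theta_c^2 < 1 \; .
\end{equation}
We make no claim when equality holds. We also note that one step uses compactness, so the constants in (\ref{eq:main}) are not explicit.

\section{Implications for recursive computation}
\label{sec:implications}

\subsection{Message length}
If $L$ letters suffice at $\theta'$, then they suffice at every $\theta > \theta'$. Indeed, a vertex can simulate the additional noise by replacing each incoming letter, with probability $1-\theta'/\theta$, by a fresh sample from the unconditional law of that letter. Hence $\theta_L$ is a true threshold. By Theorem~\ref{theo:main}, the number of bits per message needed at $\theta = \theta_c + \tau$ is
\[
\frac{q-1}{2} \log_2 \frac{1}{\tau} + O(1) \qquad \text{as } \tau \to 0 \; .
\]
This is the cost of storing each of the $q-1$ coordinates of the posterior vector to precision $\sqrt{\tau}$. Near the threshold, no shorter summary of the posterior will do, even one chosen separately at each vertex.

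\subsection{Density evolution}
A natural way to bound $\theta_c$ from above is to iterate $\BP$, degrading the result to $L$ outputs after every step. If the signal stays bounded away from zero, then $\theta \geq \theta_c$. The channel computed at step $n$ belongs to $\calQ_n$. Thus, however the degrading is done, an accuracy of $\tau$ requires $L$ to be of order $\tau^{-(q-1)/2}$ or more. The same growth appears in \cite{Tal:17}, where it is caused by a specially chosen underlying channel. Here, the computation starts from the noiseless channel, which has only $q$ outputs.

\section{Preliminary lemmas}
\label{sec:preliminary}
Using (\ref{eq:sly}), let $\theta_1$ be the midpoint of $\theta_c$ and $d^{-1/2}$. Unless stated otherwise, $\theta_c/2 \leq \theta \leq \theta_1$ from now on. The letters $c$ and $C$ denote positive constants which depend only on $q$ and $d$, and may change from line to line. Constants with a subscript keep their value.

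For $\ell \in \calS$, the entries of $M\ell = \theta \ell + (1-\theta)\one$ lie in $[1-\theta_1,q]$. Hence, every channel of the form (\ref{eq:BP}) is supported on the convex compact set
\[
\calK = \big\{ \ell \in \calS : \ell_a \geq ((1-\theta_1)/q)^d \text{ for all } a \big\} \; .
\]

We begin with a local form of the argument of \cite{Tal:17}. Its geometric part goes back to high-resolution quantization theory \cite{Zador:82}.

\begin{lemm}
\label{lemm:volume}
Let $W$ have density at least $\alpha$ on a ball $\calB \subseteq \calS$ of radius $\alpha$. Let $g$ be smooth and convex on $\calS$, with $\nabla^2 g \succeq \gamma I$ on $\calB$. If $Q \prec W$ has at most $L$ outputs, then
\[
W[g] - Q[g] \geq c(\alpha) \, \gamma \, L^{-2/m} \; ,
\]
where $c(\alpha) > 0$ depends only on $\alpha$ and $q$.
\end{lemm}

\begin{IEEEproof}
With the coupling of Claim~\ref{cl:blackwell},
\[
W[g] - Q[g] = \Exp \big[ g(\ell) - g(\ell') - \nabla g(\ell') \cdot (\ell - \ell') \big] \; ,
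\]
and the integrand is non-negative. Let $\calB'$ be the ball concentric with $\calB$ of radius $\alpha/2$, and put $t = (\alpha/2)(2L)^{-1/m}$. The balls of radius $t$ around the at most $L$ values of $\ell'$ cover at most half the volume of $\calB'$. Thus, with probability at least $\alpha \mathrm{Vol}(\calB')/2$, we have both $\ell \in \calB'$ and $|\ell - \ell'| \geq t$. On this event, the final length $t$ of the segment from $\ell'$ to $\ell$ lies in $\calB$. By Taylor's formula, the integrand is then at least $\gamma t^2/2$.
\end{IEEEproof}

The next lemma states that weak signals die out. This is well known \cite{JansonMossel:04,Sly:11}, and we include a short proof.

\begin{lemm}
\label{lemm:kappa}
There is a constant $\kappa > 0$ such that $x(W) < \kappa$ implies $x(\BP^n W) \to 0$.
\end{lemm}

\begin{IEEEproof}
By (\ref{eq:BP}), $x(\BP W) = \Exp\, \Gamma(\ell^{(1)},\ldots,\ell^{(d)})$, where $\Gamma$ has bounded derivatives of every order on $\calS^d$. Write the expectation over $\ell^{(i)}$ as $e_i + r_i$, where $e_i$ is evaluation at $\ell^{(i)} = \one$. Since $\Exp \ell^{(i)} = \one$, Taylor's formula gives $|r_i \psi| \leq C x(W) \sup \|\nabla^2 \psi\|$ for smooth $\psi$. Now expand $\prod_i (e_i + r_i) \Gamma$. The term with no $r_i$ vanishes. Each term with a single $r_i$ equals $x(MW) = \theta^2 x(W)$. All other terms are $O(x(W)^2)$. Hence,
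\[
x(\BP W) \leq d\theta_1^2 \, x(W) + C x(W)^2 \; ,
\]
and $d\theta_1^2 < 1$.
\end{IEEEproof}

Call $W$ \emph{persistent} if it is symmetric, is supported on $\calK$, and satisfies $x(\BP^n W) \geq \kappa$ for all $n \geq 0$. By Lemma~\ref{lemm:kappa}, $U$ is persistent whenever $x(U) > 0$.

To compare different values of $\theta$, we use an order weaker than $\prec$. For $p \in (0,\infty)^q$ and $v \in \reals^q$, let
\[
f_{p,v}(\ell) = \frac{(v \cdot \ell)^2}{p \cdot \ell} \; .
\]
Write $W' \sqsubseteq W$ if $W'[f_{p,v}] \leq W[f_{p,v}]$ for all $p$ and $v$. This is the less noisy order, in its $\chi^2$ form \cite{MakurPolyanskiy:18}. It was applied to trees in \cite{GRP:20}. Call the pair $(p,v)$ \emph{normalized} if $p \cdot \one = 1$ and $v \in E$.

\begin{lemm}
\label{lemm:lessNoisy}
The following hold.
\begin{enumerate}
\item[(a)] To verify $W' \sqsubseteq W$, it suffices to check normalized pairs. The relation follows from $W' \prec W$, and it implies $x(W') \leq x(W)$.
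\item[(b)] If $W' \sqsubseteq W$, then $M_\theta W' \sqsubseteq M_\theta W$. If $M_{\theta'} W' \sqsubseteq M_\theta W$, then $\BP_{\theta'} W' \sqsubseteq \BP_\theta W$.
\item[(c)] For normalized pairs, $\Delta f_{p,v} \geq c|v|^2$ on $\calK$, and $\| \nabla^2 (f_{p,v} \circ M) \| \leq C|v|^2$ on $\calS$.
\item[(d)] For normalized pairs and every $W$,
\[
\big| (\BP_\theta^2 W)[f_{p,v}] - (\BP_{\theta'}^2 W)[f_{p,v}] \big| \leq C |\theta - \theta'| \, |v|^2 \; .
\]
\end{enumerate}
\end{lemm}

\begin{IEEEproof}
(a) Scaling $p$ only scales $f_{p,v}$. Adding a multiple of $p$ to $v$ adds a linear function, on which all channels agree. The function $f_{p,v}$ is convex. Finally, take $p = \one/q$ and sum over an orthonormal basis of vectors $v \in E$.

(b) We have $f_{p,v}(G\ell) = f_{G^Tp,G^Tv}(\ell)$. Apply this with $G = M$ for the first statement. For the second, replace the factors in (\ref{eq:BP}) one at a time, with $G$ the positive diagonal matrix formed by the other factors.

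(c) The Hessian of $f_{p,v}$ in $\reals^q$ is $2hh^T/(p \cdot \ell)$, where $h = v - tp$ and $t = (v \cdot \ell)/(p \cdot \ell)$. Thus $\Delta f_{p,v} = 2|h_E|^2/(p \cdot \ell)$, and $p \cdot \ell \leq q$. From $h \cdot \ell = 0$ and $\ell \in \calS$ we get $|h| \leq C|h_E|$. From $h \cdot \one = -t$ we get $|v| \leq |h| + |t| \leq C|h|$. This proves the lower bound. The upper bound follows from the same formula, as $p \cdot M\ell \geq 1 - \theta_1$.

(d) By (\ref{eq:BP}) and homogeneity, $(\BP_\theta^2 W)[f] = \Exp f(\Lambda_\theta)$, where $\Lambda_\theta$ is a polynomial in $\theta$ and in $d^2$ independent samples from $W$. Its entries lie in $[c,C]$ and have bounded derivatives in $\theta$.
\end{IEEEproof}

We will also work in logarithmic coordinates. For a positive vector $\ell$, let $y(\ell)$ be the projection of $(\ln \ell_a)_a$ on $E$. This is a diffeomorphism from the interior of $\calS$ onto $E$, and it turns $\odot$ into addition. The matrix $M$ acts as
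\[
F(u) = y(M e^{u}) \; , \qquad u \in E \; .
\]
Since $M$ is positive and invertible, $F$ is a diffeomorphism of $E$ onto a bounded open set. It commutes with permutations of the coordinates. The next lemma says that its derivative $F'$ mixes all directions.

\begin{lemm}
\label{lemm:mixing}
Fix $r, R > 0$. There is a $c(r,R) > 0$ such that, for all $a,z \in E$ and all $u_0 \in E$ with $|u_0| \leq R$,
\[
\int_{|u - u_0| < r} \big( a \cdot F'(u) z \big)^2 \, du \geq c(r,R) \, |a|^2 |z|^2 \; .
\]
\end{lemm}

\begin{IEEEproof}
By compactness in $(a/|a|, z/|z|, u_0, \theta)$, it suffices to show that the integral is positive for non-zero $a$ and $z$. With $\ell = e^u$,
\[
a \cdot F'(u) z = \sum_{b=1}^q a_b \frac{(M(\ell \odot z))_b}{(M\ell)_b} \; .
\]
If the integral vanishes, then this rational function of $\ell$, which is homogeneous of degree zero, vanishes identically. Its denominators are pairwise non-proportional linear forms. So, for $b$ with $a_b \neq 0$, the form $(M(\ell \odot z))_b$ is a multiple of $(M\ell)_b$. As $M$ has no zero entries, $z$ is a constant vector. Since $z \in E$, we get $z=0$.
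\end{IEEEproof}

\section{Bounding the threshold}
\label{sec:bounding}
Let $W$ be symmetric and supported on $\calK$. Denote by $\mu_W$ the law of $y(\ell)$ given that the input is $1$; it is the image of $\ell_1 W(d\ell)$. Let $\sigma$ be a random permutation which takes the value $\pi$ with probability $M_{1,\pi(1)}/(q-1)!$. Each of these probabilities is at least $(1-\theta_1)/q!$. Denote by $\nu_W$ the law of $\sigma F(Y)$, where $Y \sim \mu_W$ is independent of $\sigma$. By symmetry, $\sigma Y$ is distributed as the observation of a child whose parent holds the symbol $1$. Therefore, the recursion is a $d$-fold convolution,
\begin{equation}
\label{eq:convolution}
\mu_{\BP W} = \nu_W^{*d} \; .
\end{equation}

\subsection{Decay of the Fourier transform}
We write $\hat\nu(\xi) = \int e^{i \xi \cdot u} \nu(du)$ for $\xi \in E$. The proof below stops a product of random matrices at a prescribed scale, as is done for stationary measures (see \cite{Li:22}). It then adds small components in independent directions, in the spirit of \cite{Hochman:15}. No result from these works is needed.

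\begin{lemm}
\label{lemm:fourier}
For every $\delta > 0$ there are $R_0 > 1$ and $C_0$, depending only on $\delta$, $q$ and $d$, such that the following holds. If $W$ is persistent, $|\xi| \geq R_0$ and $n \geq C_0 \ln |\xi|$, then
\[
|\hat\nu_{\BP^n W}(\xi)| \leq \delta \; .
\]
\end{lemm}

\begin{IEEEproof}
Write $\mu_n = \mu_{\BP^n W}$ and $\rho = |\xi|^{-4/5}$. By taking $R_0$ large, we may assume that $\rho$ is as small as we wish.

For $A \geq 1$ and $1 \leq j \leq m$, an \emph{$(A,j)$-splitting} of a probability measure $\mu$ is a random pair $(\lambda,V)$ as follows. The probability measure $\lambda$ has support of diameter at most $A\rho$, and $\Exp \lambda = \mu$. The subspace $V \subseteq E$ has codimension $j$. The \emph{score} of the pair is
\[
\omega = \sup \big\{ |\hat\lambda(\eta)| \; : \; \dist(\eta,V) \geq A/\rho \; , \;\; |\eta| \leq \rho^{-3/2}/A \big\} \; .
\]
Increasing $A$ does not increase the score. We seek an $(A,m)$-splitting with small expected score.

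\emph{Step 1: smooth maps.} Let $T$ be the map $y$ on $\calK$, or the map $F$ on a fixed ball containing $y(\calK)$. Let $T'$ be its derivative at a point in the support of $\lambda$. On that support, $T$ differs from its linearization by $O(A^2\rho^2)$. Hence the image measure $T_*\lambda$ satisfies
\[
|\widehat{T_*\lambda}(\eta)| \leq |\hat\lambda(T'^{T} \eta)| + C A^2 \rho^2 |\eta| \; .
\]
Both $T'$ and its inverse are bounded. It follows that $(T_*\lambda, (T'^{T})^{-1} V)$ is a $(CA,j)$-splitting of $T_*\mu$, with score at most $\omega + CA\rho^{1/2}$.

\emph{Step 2: one direction.} We show that if $n \geq C\ln(1/\rho)$, then $\mu_n$ has a $(C,1)$-splitting with $\Exp \omega \leq 1-c$.

Unfold (\ref{eq:convolution}) along one branch of the tree:
\[
Y_{k-1} = \sigma_k F(Y_k) + Z_k \; , \qquad 1 \leq k \leq n \; .
\]
Here $Y_k \sim \mu_{n-k}$ is independent of $\mathcal{F}_k$, the $\sigma$-field generated by $(\sigma_i,Z_i)_{i \leq k}$. The $Z_i$ are bounded. Let $\ell^{(k)} \in \calK$ be the vector with $y(\ell^{(k)}) = Y_k$. Then $\ell^{(0)}$ is proportional to $G_k \ell^{(k)}$, where
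\[
G_0 = I \; , \qquad G_k = G_{k-1} \, \diag(e^{Z_k}) \, \sigma_k M \; .
\]
Let $S_k \subseteq \calS$ be the simplex whose vertices are the columns of $G_k$, scaled to lie in $\calS$. It contains $\ell^{(0)}$. Let $\osc_k(\eta)$ be the difference between the maximum and minimum of $\eta \cdot \ell$ over $S_k$.

Let $\beta^{(k)}$ be the vector of column sums of $G_k$. The entries of $\diag(e^{Z_k})\sigma_k M$ lie in $[c,C]$. Thus, all entries of $\beta^{(k-1)}$ and $\beta^{(k)}$ are within a constant factor of one another. The barycentric coordinates of the vertices of $S_k$ in $S_{k-1}$ are the columns of
\[
\diag(\beta^{(k-1)}) \, \diag(e^{Z_k}) \, \sigma_k M \, \diag(\beta^{(k)})^{-1} \; .
\]
This matrix has columns summing to one, entries at least $c$, and a bounded inverse. Consequently,
\begin{equation}
\label{eq:shrinking}
c \cdot \osc_{k-1}(\eta) \leq \osc_k(\eta) \leq (1-c) \cdot \osc_{k-1}(\eta) \; .
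\end{equation}
Maximizing over unit vectors $\eta$ gives the same inequalities for the diameters.

Next, condition on $\mathcal{F}_k$. Let $\eta_1,\ldots,\eta_q$ be the values of $\eta \cdot \ell$ at the vertices of $S_k$, and let $\bar\eta$ be the conditional mean of $\eta \cdot \ell^{(0)}$. Scale $\beta = \beta^{(k)}$ so that its entries lie in $[c,1]$. Then
\[
\eta \cdot \ell^{(0)} - \bar\eta = \frac{u \cdot \ell^{(k)}}{\beta \cdot \ell^{(k)}} \; , \qquad u_a = \beta_a (\eta_a - \bar\eta) \; ,
\]
and $|u| \geq c \cdot \osc_k(\eta)$. The law of $\ell^{(k)}$ is at least $c$ times $\BP^{n-k}W$, which has signal at least $\kappa$. By (\ref{eq:isotropy}), the conditional variance of $\eta \cdot \ell^{(0)}$ is at least $c \cdot \osc_k(\eta)^2$. A random variable $X$ confined to an interval of length $1$ satisfies $|\Exp e^{iX}| \leq 1 - \mathrm{Var}(X)/4$. Therefore,
\begin{equation}
\label{eq:oneScale}
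\big| \Exp [ e^{i \eta \cdot \ell^{(0)}} \mid \mathcal{F}_k ] \big| \leq 1 - c \cdot \osc_k(\eta)^2 \qquad \text{whenever } \osc_k(\eta) \leq 1 \; .
\end{equation}

Let $k_1$ be the first time at which the diameter of $S_k$ is at most $\rho$. Let $\lambda$ be the conditional law of $\ell^{(0)}$ given $\mathcal{F}_{k_1}$. Let $V$ be the orthogonal complement in $E$ of a longest edge of $S_{k_1}$. By (\ref{eq:shrinking}), that edge has length at least $c\rho$. So, for a large enough constant $A$, every $\eta$ in the definition of the score has $\osc_{k_1}(\eta) > 1$. For such an $\eta$, let $k_2 > k_1$ be the first time at which $\osc_k(\eta) \leq 1$. By (\ref{eq:shrinking}), $\osc_{k_2}(\eta) \geq c$, and both stopping times are at most $C\ln(1/\rho) \leq n$. Applying (\ref{eq:oneScale}) at time $k_2$ and averaging, we get $|\hat\lambda(\eta)| \leq 1-c$. Step 1 with $T = y$ now gives the required splitting of $\mu_n$.

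\emph{Step 3: all directions.} Suppose that $\mu_n$ has an $(A,j)$-splitting. Apply Step 1 with $T=F$. Take $d$ independent copies $(\lambda_i,V_i)$ of the result, with scores $\omega_i$, and $d$ independent copies $\sigma_i$ of $\sigma$. By (\ref{eq:convolution}),
\begin{equation}
\label{eq:newSplitting}
\lambda = (\sigma_1)_*\lambda_1 * \cdots * (\sigma_d)_*\lambda_d
\end{equation}
has mean $\mu_{n+1}$, and its support has diameter at most $CA\rho$.

Assume $j < m$. Choose unit vectors $v \in \sigma_1 V_1$ and $e \in E$ with $e \perp V_2$. The average of $(\pi e \cdot v)^2$ over all permutations $\pi$ is $1/m$. Hence, given everything other than $\sigma_2$, the event $|\sigma_2 e \cdot v| \geq m^{-1/2}$ has probability at least $c$. On this event, let
\[
V = \sigma_1 V_1 \cap (\sigma_2 e)^{\perp} \; ,
\]
which has codimension $j+1$. Off the event, choose $V$ arbitrarily. Projecting $\eta$ on $\sigma_1 V_1$ and then moving it along $v$ shows that, on the event,
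\[
\dist(\eta,V) \leq C \max \{ \dist(\eta,\sigma_1 V_1), \, \dist(\eta,\sigma_2 V_2) \} \; .
\]
Thus $(\lambda,V)$ is a $(CA,j+1)$-splitting whose score, on the event, is at most $\max\{\omega_1,\omega_2\}$. Since $1 - \max\{\omega_1,\omega_2\} \geq (1-\omega_1)(1-\omega_2)$, we obtain
\[
1 - \Exp\omega \geq c \, (1 - \Exp\omega_1)^2 \; .
\]
Starting from Step 2 and repeating this $m-1$ times, we reach a $(C,m)$-splitting with $\Exp\omega \leq 1-c$.

\emph{Step 4: amplification.} For $j=m$ we have $V = \{0\}$, and the score of (\ref{eq:newSplitting}) is at most $\omega_1 \cdots \omega_d$. So, one more level multiplies $A$ by a constant and replaces the expected score $\bar\omega$ by at most $(\bar\omega + CA\rho^{1/2})^d$. After a number of levels depending only on $\delta$, $q$ and $d$, the expected score is at most $\delta/2$. A last application of $F$ and $\sigma$ gives an $(A,m)$-splitting of $\nu_{\BP^n W}$ with expected score at most $\delta$, where $A$ does not depend on $\rho$. For small $\rho$, the number $|\xi| = \rho^{-5/4}$ lies between $A/\rho$ and $\rho^{-3/2}/A$. The lemma follows.
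\end{IEEEproof}

\subsection{The hard channels}
Fix the smallest integer $s > m/2+1$. Let $\|\cdot\|_{s}$ be the norm of the Sobolev space $H^s(E)$, given by
\[
\|\mu\|_s^2 = \int |\hat\mu(\xi)|^2 (1+|\xi|^2)^s \, d\xi \; .
\]
We now show that $U$ is a hard channel, and that it stays hard when the recursion is slightly perturbed for arbitrarily many steps. Deducing smoothness from a contraction at high frequencies is a standard device; compare \cite{Bourgain:12}.

\begin{lemm}
\label{lemm:hard}
There are positive constants $\epsilon_0$ and $c_0$ with the following property. Let $(W_n)_{n \leq N}$ be persistent channels such that $W_n = U$ for $n \leq 0$, and
\begin{equation}
\label{eq:perturbation}
\| \mu_{W_n} - \mu_{\BP W_{n-1}} \|_s \leq \epsilon_0 \qquad \text{for all } n \leq N \; .
\end{equation}
Then each $W_n$ has density at least $c_0$ on some ball of radius $c_0$ in $\calS$.
\end{lemm}

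\begin{IEEEproof}
Let $\chi$ be a smooth, compactly supported function on $E$ which equals $1$ on $y(\calK)$. Define the linear operator
\[
\calT\mu = \Exp_\sigma \, (\sigma F)_* (\chi \mu) \; ,
\]
so that $\nu_W = \calT\mu_W$. It is built from a cutoff and smooth changes of variables. Thus, its norm on both $H^s$ and $H^{-s}$ is at most a constant $C_1 \geq 1$. Put $\delta = 1/(4C_1)$, and take $R_0$ and $C_0$ from Lemma~\ref{lemm:fourier} applied with $\delta/2$. Let
\[
C_2^2 = \int_{|\xi| < R_0} (1+|\xi|^2)^s \, d\xi \; .
\]
We prove by induction that $\|\mu_{W_n}\|_s \leq 2C_2$.

We start with $U$. Since $U = \BP^n U$ for every $n$, Lemma~\ref{lemm:fourier} gives $|\hat\nu_U(\xi)| \leq \delta$ for all $|\xi| \geq R_0$. Let $\calH$ be the operator which applies $\calT$ and then multiplies the Fourier transform by $\hat\nu_U(\xi)^{d-1}$ for $|\xi| \geq R_0$, and by $0$ otherwise. Its norm on $H^s$ and on $H^{-s}$ is at most $1/4$. By (\ref{eq:convolution}), $\mu_U = \calH\mu_U + b$, where $\hat b$ is the restriction of $\hat\mu_U$ to $|\xi| < R_0$. In particular, $\|b\|_s \leq C_2$. Every probability measure lies in $H^{-s}$, so $\mu_U = \sum_{j \geq 0} \calH^j b$ in that space. The series converges in $H^s$ as well, and $\|\mu_U\|_s \leq 2C_2$.

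Now let $n < N$, and suppose that $\|\mu_{W_n}\|_s \leq 2C_2$. The measure $\nu = \nu_{W_n}$ has bounded support and satisfies $\|\nu\|_s \leq 2C_1C_2$. Hence $|\hat\nu(\xi)| \leq C/|\xi|$, which is at most $\delta$ for $|\xi|$ larger than a constant $R_1 \geq R_0$.

For the remaining frequencies, let $k = \lceil C_0 \ln R_1 \rceil$. The differences in (\ref{eq:perturbation}) are supported on $y(\calK)$, so their total variation is at most $C\epsilon_0$. One application of (\ref{eq:convolution}) multiplies total variation distances by at most $d$. Thus, $\nu$ is within $Cd^k\epsilon_0$ of $\nu_{\BP^k W_{n-k}}$ in total variation. Choose $\epsilon_0 \leq C_2/2$ so that $Cd^k\epsilon_0 \leq \delta/2$. As $W_{n-k}$ is persistent, Lemma~\ref{lemm:fourier} gives $|\hat\nu(\xi)| \leq \delta$ for $R_0 \leq |\xi| \leq R_1$ as well. We conclude that
\[
\|\mu_{W_{n+1}}\|_s \leq \|\nu^{*d}\|_s + \epsilon_0 \leq \delta \|\nu\|_s + C_2 + \epsilon_0 \leq 2C_2 \; ,
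\]
which completes the induction.

By Sobolev embedding, each $\mu_{W_n}$ has a density with Lipschitz constant at most $C$. This density has integral $1$ over the bounded set $y(\calK)$. It is therefore at least $c$ on some ball of radius $c$. Finally, $y$ is bi-Lipschitz on $\calK$, and $W_n(d\ell) \geq \ell_1 W_n(d\ell)/q$.
\end{IEEEproof}

\subsection{Dominating all algorithms}
In this subsection, assume that $L$ letters suffice at $\theta$. Viewed as sets of $q \times L$ matrices, the $\calQ_n$ are compact and decreasing. They are also invariant under permutations of the input. Let $\calQ = \bigcap_n \calQ_n$. Compactness gives two facts. First, $\calQ$ contains a channel with positive signal. Second, every member of $\calQ$ is degraded with respect to $\BP(Q_1,\ldots,Q_d)$ for some $Q_1,\ldots,Q_d \in \calQ$.

Call $W$ a \emph{majorant} if it is symmetric, is supported on $\calK$, and satisfies $Q \prec W$ for every $Q \in \calQ$. Members of $\calQ_n$ are degraded with respect to $\BP^n\Id$, so $U$ is a majorant. By the second fact, if $W$ is a majorant then so is $\BP W$. By the first fact and Lemma~\ref{lemm:kappa}, every majorant is persistent.

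The next lemma shows that $\BP^2 W$ can be lowered by an amount of order $L^{-2/m}$ and remain a majorant. Two levels are used because, after one level, a test function of two coordinates still has curvature in only one direction.

\begin{lemm}
\label{lemm:majorant}
Let $W$ be a majorant with density at least $c_0$ on a ball of radius $c_0$. There is a smooth function $\varphi \geq 0$, supported on $\calK$, with $\int\varphi \geq c$ and with derivatives up to order $s+2$ bounded by $C$, such that
\begin{equation}
\label{eq:lowered}
W' = \BP^2 W - \epsilon \, \Delta\varphi(\ell) \, d\ell
\end{equation}
is a majorant for every $0 < \epsilon \leq c_1 L^{-2/m}$. Here $c_1 > 0$ is a constant.
\end{lemm}

\begin{IEEEproof}
Let $D_1$ be the diagonal matrix formed by the entrywise product of $d-1$ independent vectors $M\ell$ with $\ell \sim \BP W$. Define $D_2$ in the same way with $\ell \sim W$, independently of $D_1$. Put $G = D_1 M D_2 M$. For a smooth convex $f$, let
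\[
g(\ell) = \Exp f(G\ell) \; .
\]
This function is smooth and convex, and $W[g] = (\BP^2 W)[f]$ by (\ref{eq:BP}). Let $Q' \in \calQ$. Unfolding $Q'$ twice, and using that $W$ and $\BP W$ are majorants, we find $Q \in \calQ$ such that
\[
Q' \prec \BP\big( \BP(Q,W,\ldots,W), \BP W, \ldots, \BP W \big) \; .
\]
Thus $Q'[f] \leq Q[g]$, and
\begin{equation}
\label{eq:reduction}
(\BP^2 W)[f] - Q'[f] \geq W[g] - Q[g] \; .
\end{equation}

We next bound the curvature of $g$ from below. For $\ell \in \calK$ with $y(\ell) = y$, and $z \in E$, define the positive semidefinite form
\[
H_f(y)[z] = \frac{d^2}{dt^2} f(\ell + t \, \ell \odot z) \Big|_{t=0} \; .
\]
By homogeneity, this equals $\nabla^2 f(\ell)$ evaluated at the image of $z$ under the derivative of $y \mapsto \ell$. That derivative and its inverse are bounded on $y(\calK)$. Hence, $H_f$ and $\nabla^2 f$ have comparable traces and comparable least eigenvalues.

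Let $Z_i = y(D_i \one)$. In logarithmic coordinates, $G$ maps $y$ to $w$, where
\[
u = Z_2 + F(y) \; , \qquad w = Z_1 + F(u) \; .
\]
The entries of $G\ell$ lie in $[c,C]$. The chain rule and homogeneity give
\begin{equation}
\label{eq:chainRule}
H_g(y)[z] \geq c \, \Exp \, H_f(w)[F'(u)F'(y)z] \; .
\end{equation}

Consider the property of having density at least $c$ on some ball of radius $c$. With a change of constants, it is preserved by $y$, by $F$, by weights in $[c,C]$, and by adding independent vectors which have it. It therefore passes from $W$ to $\BP W$, to $Z_1$ and to $Z_2$. Write $\calB(\cdot,r)$ for a ball in $E$. We may choose $r \geq c$ and centers $y_0,z_1,z_2$ such that $y(\ell)$ for $\ell \sim W$, $Z_1$ and $Z_2$ have density at least $c$ on $\calB(y_0,r)$, $\calB(z_1,r)$ and $\calB(z_2,r)$, respectively.

Put $u_0 = z_2 + F(y_0)$ and $w_0 = z_1 + F(u_0)$. Since $F$ is Lipschitz on bounded sets, there is a constant $r' \in (0,r]$ with the following property: for each $y \in \calB(y_0,r')$, the pair $(u,w)$ has joint density at least $c$ on $\calB(u_0,r') \times \calB(w_0,r')$. This has two consequences.

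First, $(\BP^2 W)[f] = \Exp f(G\ell)$ with $\ell \sim W$, for all continuous $f$. So, in logarithmic coordinates, $\BP^2 W$ has density at least $c$ on $\calB(w_0,r')$. In particular, this ball lies in $y(\calK)$.

Second, write $H_f(w)$ as a sum of squares of linear forms, and apply Lemma~\ref{lemm:mixing} to each of them in (\ref{eq:chainRule}). For all $y \in \calB(y_0,r')$, we get
\begin{equation}
\label{eq:curvature}
H_g(y)[z] \geq c \, |z|^2 \int_{\calB(w_0,r')} \tr H_f(w) \, dw \; .
\end{equation}

The preimage of $\calB(w_0,r')$ in $\calS$ contains a ball of radius $c$. Let $\varphi_0$ be a translate of a fixed smooth bump, supported in that ball, with $0 \leq \varphi_0 \leq 1$. It does not depend on $f$. By (\ref{eq:curvature}), there is a ball of radius $c$ in $\calS$ on which $W$ has density at least $c$ and
\[
\nabla^2 g \succeq c \left( \int \varphi_0 \, \Delta f \right) I \; .
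\]
Since $Q \prec W$ has $L$ outputs, Lemma~\ref{lemm:volume} and (\ref{eq:reduction}) yield
\begin{equation}
\label{eq:gain}
Q'[f] \leq (\BP^2 W)[f] - c L^{-2/m} \int \varphi_0 \, \Delta f \; .
\end{equation}
This holds for all $Q' \in \calQ$ and all smooth convex $f$. Both $\calQ$ and $\BP^2 W$ are invariant under permutations. Hence (\ref{eq:gain}) also holds with $\varphi_0$ replaced by its average $\varphi$ over all permutations of the coordinates.

By symmetry, $\BP^2 W$ has density at least $c$ on the support of $\varphi$. Thus, for small $c_1$, the measure (\ref{eq:lowered}) is non-negative. It has mass $1$ and mean $\one$, because $\Delta\varphi$ annihilates affine functions. So $W'$ is a symmetric channel supported on $\calK$. Integrating by parts,
\begin{equation}
\label{eq:byParts}
W'[f] = (\BP^2 W)[f] - \epsilon \int \varphi \, \Delta f \; .
\end{equation}
For small $c_1$, (\ref{eq:gain}) gives $Q'[f] \leq W'[f]$. By Claim~\ref{cl:blackwell}, $W'$ is a majorant.
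\end{IEEEproof}

\subsection{Bounding $\theta_L$}
It remains to iterate Lemma~\ref{lemm:majorant}, and to convert the accumulated losses into a change of $\theta$. The upper bound makes the same conversion in the opposite direction. It uses a grid quantizer, whose quadratic loss has the same order as the bound on the degrading cost in \cite{KartowskyTal:19}.

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
\emph{Lower bound.} Suppose that $L$ letters suffice at some $\theta \in (0,1)$. Then $x(U_\theta) > 0$, so $\theta \geq \theta_c$. We may assume that $\theta \leq \theta_1$, since $\theta_1 - \theta_c$ is a positive constant. Put $\epsilon = c_2 L^{-2/m}$, where $c_2 \leq c_1$ is a small constant.

Let $W_n = U_\theta$ for $n \leq 0$. For even $n \geq 0$, define
\[
W_{n+1} = \BP W_n \; , \qquad W_{n+2} = \BP^2 W_n - \epsilon \, \Delta\varphi_n(\ell) \, d\ell \; ,
\]
where $\varphi_n$ is given by Lemma~\ref{lemm:majorant} applied to $W_n$. To see that this is well defined, suppose that all channels up to $W_n$ are majorants and satisfy (\ref{eq:perturbation}). They are then persistent, and Lemma~\ref{lemm:hard} shows that $W_n$ meets the hypothesis of Lemma~\ref{lemm:majorant}. So $W_{n+1}$ and $W_{n+2}$ are majorants. Moreover,
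\[
\|\mu_{W_{n+2}} - \mu_{\BP W_{n+1}}\|_s \leq C\epsilon \leq \epsilon_0
\]
if $c_2$ is small. The induction thus continues, and $x(W_n) \geq \kappa$ for all $n$.

Let $(p,v)$ be normalized and $n$ even. By (\ref{eq:byParts}) and parts (c) and (d) of Lemma~\ref{lemm:lessNoisy},
\[
W_{n+2}[f_{p,v}] \leq (\BP_\theta^2 W_n)[f_{p,v}] - c\,\epsilon |v|^2 \leq (\BP_{\theta'}^2 W_n)[f_{p,v}] \; ,
\]
where $\theta' = \theta - c_3\epsilon \geq \theta_c/2$ and $c_3$ is a small constant. That is, $W_{n+2} \sqsubseteq \BP_{\theta'}^2 W_n$. Since $W_0 \sqsubseteq \Id$, part (b) gives $W_n \sqsubseteq \BP_{\theta'}^n \Id$ for all even $n$. Hence $x(U_{\theta'}) \geq \kappa$, which implies $\theta' \geq \theta_c$. We conclude that
\[
\theta \geq \theta_c + c_2 c_3 L^{-2/m} \; .
\]

\emph{Upper bound.} As $\theta_L \leq 1$, we may assume that $L$ is large, and in particular that $L \geq q$. Choose $\theta'$ with $\theta_c \leq \theta' \leq \theta_c + L^{-2/m}$ and $x(U_{\theta'}) > 0$. Write $U' = U_{\theta'}$, so that $x(U') \geq \kappa$. Let $\theta = \theta' + C_3 L^{-2/m}$, where $C_3$ is a large constant. For large $L$ we have $\theta \leq \theta_1$.

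Partition $\calS$ into at most $L$ cells of diameter at most $CL^{-1/m}$. Each leaf sends its symbol. Each other vertex computes its posterior vector from the letters it has received, and sends the index of the cell containing the corresponding point of $\calS$. Let $Q_n$ be the resulting channel at height $n$. We claim that
\begin{equation}
\label{eq:invariant}
M_{\theta'} U' \sqsubseteq M_\theta Q_n \qquad \text{for all } n \geq 0 \; .
\end{equation}

Let $f = f_{p,v}$ with $(p,v)$ normalized, and let $t = \theta'/\theta$. Then $M_{\theta'}\ell = tM_\theta\ell + (1-t)\one$ and $f(\one) = 0$. By convexity, $(M_{\theta'}U')[f] \leq t \, (M_\theta U')[f]$. By (\ref{eq:isotropy}), $(M_\theta U')[f] \geq c|v|^2$. Together,
\begin{equation}
\label{eq:margin}
(M_{\theta'}U')[f] \leq (M_\theta U')[f] - c \, C_3 L^{-2/m} |v|^2 \; .
\end{equation}
This proves (\ref{eq:invariant}) for $n=0$, because $U' \sqsubseteq \Id = Q_0$.

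Assume (\ref{eq:invariant}) for $n$. By Lemma~\ref{lemm:lessNoisy}(b), $U' = \BP_{\theta'}U' \sqsubseteq \BP_\theta Q_n$, and so $M_\theta U' \sqsubseteq M_\theta \BP_\theta Q_n$. Passing from $\BP_\theta Q_n$ to $Q_{n+1}$ replaces $\ell$ by its conditional mean given its cell. By Taylor's formula and Lemma~\ref{lemm:lessNoisy}(c),
\[
(M_\theta Q_{n+1})[f] \geq (M_\theta \BP_\theta Q_n)[f] - CL^{-2/m}|v|^2 \geq (M_\theta U')[f] - CL^{-2/m}|v|^2 \; .
\]
For large $C_3$, this and (\ref{eq:margin}) give (\ref{eq:invariant}) for $n+1$.

Finally, (\ref{eq:invariant}) implies $\theta^2 x(Q_n) \geq \theta'^2 \kappa$ for all $n$. Thus $L$ letters suffice at $\theta$, and $\theta_L \leq \theta_c + (C_3+1)L^{-2/m}$. Recalling that $m = q-1$, we obtain (\ref{eq:main}).
\end{IEEEproof}

\end{document}
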